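\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\mad}{mad}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Degenerate graphs beyond the Alon--Krivelevich--Sudakov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alon, Krivelevich and Sudakov proved in 2003 that every $r$-degenerate bipartite graph $H$ satisfies $\ex(n,H)=O(n^{2-1/(4r)})$. Now that Erd\H{o}s's conjectured bound $O(n^{2-1/r})$ is known to fail, it is natural to ask whether their exponent can be attained. We show that it never is: for every such $H$ there is an $\eps>0$ with $\ex(n,H)=O(n^{2-1/(4r)-\eps})$.

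If $H$ can be built in $k$ rounds, we replace $4r$ by the smaller of $4r(1-2^{-k})$ and $4r\cos^2\frac{\pi}{k+1}+6$. For an arbitrary bipartite graph of maximum average degree at most $d$, we replace the denominator $4d$ given by their theorem with $\frac{16}{5}d+O(1)$, regardless of the size of the graph. The proofs use a weighted form of two-sided dependent random choice, started from a nested random biclique.
\end{abstract}

\section{Introduction}

For a graph $G$, we write $|G|$ for the number of its vertices and $e(G)$ for the number of its edges. The \emph{Tur\'an number} $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. We write $t^*_H(G)$ for the proportion of maps $V(H)\to V(G)$ that are injective homomorphisms. A graph is \emph{$r$-degenerate} if it has a vertex ordering in which every vertex has at most $r$ earlier neighbors. Much of the work on bipartite Tur\'an numbers has been guided by the following conjecture.

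\begin{conjecture}[Erd\H{o}s \cite{Erdos}]\label{conj:erdos}
If $H$ is bipartite and $r$-degenerate, then $\ex(n,H)=O(n^{2-1/r})$.
\end{conjecture}

F\"uredi \cite{Furedi} and Alon, Krivelevich and Sudakov \cite{AKS} proved this bound when all degrees on one side of $H$ are at most $r$. It was later established for blow-ups of trees by Grzesik, Janzer and Nagy \cite{GJN}, for tree-degenerate graphs by Jiang and Longbrake \cite{JL}, for grids by Brada\v{c}, Janzer, Sudakov and Tomon \cite{BJST}, and for star-flip graphs by Wang and Yang \cite{WY}. In general, however, the conjecture is false. OpenAI \cite{OpenAI} recently constructed a $2$-degenerate bipartite graph whose Tur\'an number is $\Omega(n^{3/2+\eps})$ for some $\eps>0$. For arbitrary degenerate graphs, the best upper bound known to us is the following.

\begin{theorem}[Alon--Krivelevich--Sudakov \cite{AKS}]\label{thm:AKS}
If $H$ is bipartite and $r$-degenerate, then $\ex(n,H)=O(n^{2-1/(4r)})$.
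\end{theorem}

Jiang and Longbrake \cite{JL} close their paper by asking for progress beyond this bound. We improve it for every $H$. The size of the improvement depends on the number of rounds needed to build $H$.

\begin{definition}[Depth]\label{def:depth}
A bipartite graph $H$ is \emph{$r$-degenerate of depth $k$} if $V(H)$ can be partitioned into possibly empty \emph{layers} $V_1,\dots,V_k$ such that every edge joins an odd-numbered layer to an even-numbered layer, and every vertex of $V_j$ has at most $r$ neighbors in $V_1\cup\dots\cup V_{j-1}$.
\end{definition}

The earlier neighbors of a vertex may lie in many different layers. Every $r$-degenerate bipartite graph $H$ is $r$-degenerate of depth $2|H|$: put the $i$-th vertex of a degeneracy ordering in $V_{2i-1}$ or $V_{2i}$, according to its side. Depth $2$ is the case treated by F\"uredi.

Theorem~\ref{thm:AKS} also gives the standard upper bound in terms of density. Let $\mad(H)$ be the maximum average degree of a nonempty subgraph of $H$. If $\mad(H)=d\ge2$, then $H$ is $\lfloor d\rfloor$-degenerate. Combining Theorem~\ref{thm:AKS} with the probabilistic deletion bound (see \cite{FuSi}) gives
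\begin{equation}\label{eq:density}
\Omega(n^{2-2/d})\le\ex(n,H)\le O(n^{2-1/(4d)}).
\end{equation}
In this parameter we obtain an improvement that is uniform over all bipartite graphs.

\begin{theorem}[Main theorem]\label{thm:main}
Let $H$ be a bipartite graph with at least one edge. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is $r$-degenerate of depth $k$, and $L=4r(1-2^{-k})$.
\item[(b)] $H$ is $r$-degenerate of depth $k$, and $L=4r\cos^2\frac{\pi}{k+1}+6$.
\item[(c)] $\mad(H)\le d$, and $L=2\lceil(8d-2)/5\rceil$.
\end{enumerate}
Then there are constants $c_1,c_2>0$, depending only on $H$ and the parameters above, such that every $n$-vertex graph $G$ with $p:=2e(G)/n^2\ge c_1n^{-1/L}$ satisfies
\[
t^*_H(G)\ge c_2\,p^{L|H|}.
\]
In particular, $\ex(n,H)=O(n^{2-1/L})$.
\end{theorem}

Since $1/(1-2^{-k})>1+2^{-k}$, part (a) shows that no graph attains the exponent in Theorem~\ref{thm:AKS}.

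\begin{corollary}\label{cor:power}
For every $r$-degenerate bipartite graph $H$ there is an $\eps>0$ such that $\ex(n,H)=O(n^{2-1/(4r)-\eps})$. If $H$ has depth $k$, one may take $\eps=2^{-k}/(4r)$.
\end{corollary}

Part (b) saves much more when $r$ is large compared with $k^2$. For $k=2,3,4,5$ it gives
\[
L=r+6,\qquad 2r+6,\qquad \tfrac{3+\sqrt5}{2}\,r+6,\qquad 3r+6,
\]
respectively. Thus, up to the additive constant, it interpolates between F\"uredi's theorem and Theorem~\ref{thm:AKS}. Part (c) sharpens the upper bound in \eqref{eq:density}.

\begin{corollary}\label{cor:mad}
If $d\ge2$ is an integer and $H$ is bipartite with $\mad(H)\le d$, then $\ex(n,H)=O(n^{2-5/(16d+4)})$.
\end{corollary}

These results fall short of a uniform improvement in terms of degeneracy alone. The savings in (a) and (b) vanish as $k$ grows, and we do not obtain a constant $c<4$ such that $\ex(n,H)=O(n^{2-1/(cr)})$ for all $r$-degenerate $H$.

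Our argument starts from two-sided dependent random choice \cite{AKS,KS} (see \cite{FS} for a survey), in which the two sides of $H$ are embedded in the common neighborhoods of the two sides of a random biclique. Chen and Lin \cite{CL} recently used a uniformly random clique in the same role. As in the work of Lee \cite{Lee}, we embed $H$ by a random greedy process, so that only the tuples met by the process need to have many common neighbors. We add two ingredients. First, every vertex of $H$ carries its own exponent, which is computed recursively from the exponents of its earlier neighbors. Second, the biclique is built in a nested way, so that later layers can be attached to smaller parts of it.

Section~\ref{sec:prelim} collects two standard lemmas. Section~\ref{sec:nested} contains the nested biclique lemma and the embedding lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains some remarks.

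\section{Preliminary lemmas}\label{sec:prelim}

Throughout, $G$ is an $n$-vertex graph with $p=2e(G)/n^2>0$. Sequences of vertices may contain repetitions. For sequences $S$ and $R$ in $V(G)$, let $N(S)$ be the set of vertices adjacent to every term of $S$, and let $N(S,R)=N(S)\cap N(R)$. If $S$ is empty, then $N(S)=V(G)$. A \emph{biclique} is a pair $(X^0,X^1)$ of sequences such that every term of $X^0$ is adjacent to every term of $X^1$.

\begin{lemma}\label{lem:count}
For every positive integer $t$, there are at least $p^{t^2}n^{2t}$ bicliques in $G$ in which both sequences have length $t$.
\end{lemma}

\begin{proof}
By convexity, $\sum_{S\in V(G)^t}|N(S)|=\sum_{x\in V(G)}d(x)^t\ge n(pn)^t$. So $|N(S)|$ has average at least $p^tn$. A second application of convexity gives $\sum_S|N(S)|^t\ge n^t(p^tn)^t$, and the left side counts the bicliques in question.
\end{proof}

For sets $A,B\subseteq V(G)$, not necessarily disjoint, let $e(A,B)$ be the number of adjacent pairs in $A\times B$.

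\begin{lemma}\label{lem:clean}
Let $a,b,q$ be positive reals, and suppose that $|A|\le a$, $|B|\le b$ and $e(A,B)\ge qab$. Then there are nonempty sets $A'\subseteq A$ and $B'\subseteq B$ such that every vertex of $A'$ has at least $qb/2$ neighbors in $B'$, and every vertex of $B'$ has at least $qa/2$ neighbors in $A'$.
\end{lemma}

\begin{proof}
As long as a vertex of one of the two sets violates its condition, delete it from that set. Fewer than $a\cdot qb/2+b\cdot qa/2=qab$ adjacent pairs are destroyed, so some adjacent pair survives.
\end{proof}

\section{Nested bicliques and the embedding lemma}\label{sec:nested}

By Lemma~\ref{lem:count}, a uniformly random biclique takes each value with small probability. This need not give an equally good bound for a part of the biclique. At a small cost in the exponent, the next lemma gives such a bound for every member of a prescribed chain of sub-bicliques.

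\begin{lemma}[Nested biclique lemma]\label{lem:nested}
Let $\sigma_1\dots\sigma_M$ be a word in the letters $0$ and $1$. There is a random sequence $z_1,\dots,z_M$ in $V(G)$ such that $z_i$ and $z_j$ are adjacent whenever $\sigma_i\ne\sigma_j$, and the following holds. If $\sigma_1\dots\sigma_i$ has $s$ letters of one kind and $m$ of the other, then $(z_1,\dots,z_i)$ takes each value with probability at most
\[
2^{2M^3}\,n^{-(s+m)}\,p^{-(sm+s+m)}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=2^{-M}p$. We choose the vertices in order. Just before $z_i$ is chosen, we will have sets $A_0,A_1\subseteq V(G)$ and positive reals $a_0,a_1$ with the following properties for $\ell\in\{0,1\}$.
\begin{enumerate}
\item[(i)] Every vertex of $A_\ell$ is adjacent to every $z_j$ with $j<i$ and $\sigma_j\ne\ell$.
\item[(ii)] $|A_\ell|\le a_\ell$, and $e(A_0,A_1)\ge2^{1-i}p\,a_0a_1$.
\item[(iii)] $a_\ell\ge\gamma^{b}n$, where $b$ is the number of $j<i$ with $\sigma_j\ne\ell$.
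\end{enumerate}
For $i=1$, take $A_0=A_1=V(G)$ and $a_0=a_1=n$.

Suppose that (i)--(iii) hold for $i$. By symmetry, assume that $\sigma_i=0$. Apply Lemma~\ref{lem:clean} with $q=2^{1-i}p$ to obtain $A_0'$ and $A_1'$, and note that $q/2\ge\gamma$. Choose $z_i$ uniformly from $A_0'$. By (i), it has the required adjacencies. Let $b_i$ be the number of $j<i$ with $\sigma_j\ne\sigma_i$. Since $A_1'$ is nonempty,
\begin{equation}\label{eq:choice}
|A_0'|\ge qa_0/2\ge\gamma^{b_i+1}n.
\end{equation}
Let $B=N(z_i)\cap A_1'$. Then $|B|\ge qa_1/2\ge\gamma a_1$, and $e(A_0,B)\ge(q/2)a_0|B|$. Hence (i)--(iii) hold for $i+1$ after we replace $A_1$ by $B$ and $a_1$ by $|B|$.

Finally, suppose that $\sigma_1\dots\sigma_i$ has $s$ letters of one kind and $m$ of the other. Then $\sum_{j\le i}(b_j+1)=sm+s+m\le2M^2$. By \eqref{eq:choice}, each value of $(z_1,\dots,z_i)$ has probability at most $n^{-(s+m)}\gamma^{-(sm+s+m)}$, which gives the stated bound.
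\end{proof}

Now let $H$ be a bipartite graph with parts $H_0,H_1$ and a fixed vertex ordering. The earlier neighbors of $v$ are its \emph{parents}, and $P(v)$ denotes the set of parents of $v$.

\begin{definition}[Schemes and costs]\label{def:scheme}
A \emph{scheme} for $H$ assigns to each vertex $v$ integers $t(v)\ge0$ and $m(v)\ge1$ and a real $\beta(v)\ge0$, in such a way that $m(v)\le t(u)$ for all $u\in P(v)$. The \emph{cost} of $v$ is defined recursively by
\begin{equation}\label{eq:cost}
c(v)=\frac1{m(v)}\Bigl(\beta(v)+\sum_{u\in P(v)}c(u)\Bigr).
\end{equation}
Given a biclique $(X^0,X^1)$ with sufficiently long sequences and a vertex $v\in H_\ell$, let $S_v$ consist of the first $t(v)$ terms of $X^{1-\ell}$, and let $T_v$ consist of the first $m(v)$ terms of $X^\ell$. A random biclique \emph{supports} the scheme with constant $C\ge1$ if, for every $v$, the pair $(S_v,T_v)$ takes each value with probability at most $Cn^{-t(v)-m(v)}p^{-\beta(v)}$.
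\end{definition}

We will map $v$ into $N(S_v)$. The terms of $T_v$ will be common neighbors of $S_v$ and of the images of the parents of $v$. Since $T_v$ is hard to predict, there must usually be many such common neighbors.

\begin{lemma}[Embedding lemma]\label{lem:embed}
Fix an ordered bipartite graph $H$, a scheme for $H$ in which all costs are at most $L$, and a constant $C\ge1$. There are constants $K,c_2>0$ such that the following holds. If $p^Ln\ge K$ and some random biclique in $G$ supports the scheme with constant $C$, then
\[
t^*_H(G)\ge c_2\prod_{v\in V(H)}p^{c(v)}\ge c_2\,p^{L|H|}.
\]
\end{lemma}

\begin{proof}
Let $h=|H|$. Following the ordering of $H$, define
\[
\eps_v=\frac1{4Ch}\prod_{u\in P(v)}\eps_u
\qquad\text{and}\qquad
\theta_v=\eps_v\,p^{c(v)}n.
\]
Note that $0<\eps_v\le1$. Let $\eps=\min_v\eps_v$ and $K=4h^2/\eps$. Then $\theta_v\ge4h^2$ for all $v$.

First reveal the random biclique. Then process the vertices of $H$ in order, choosing $f(v)$ uniformly at random from
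\[
N_v:=N\bigl(S_v,f(P(v))\bigr).
\]
If $u\in P(v)$, then $T_v$ is an initial segment of $S_u$, so $f(u)$ is adjacent to every term of $T_v$. Every term of $T_v$ also lies in $N(S_v)$. Thus
\begin{equation}\label{eq:hubs}
T_v\in N_v^{m(v)}.
\end{equation}
In particular $N_v$ is nonempty, so $f$ is a well-defined homomorphism from $H$ to $G$.

Call $v$ \emph{good} if $|N_v|\ge\theta_v$, and \emph{bad} otherwise. Whether $v$ is good is decided before $f(v)$ is chosen. If it is good, then $f(v)$ takes each value with conditional probability at most $1/\theta_v$. Multiplying these bounds along the ordering, we obtain, for every $Q\subseteq V(H)$, every map $g:Q\to V(G)$ and every outcome of the biclique,
\begin{equation}\label{eq:spread}
\PP\bigl(f|_Q=g\text{ and all vertices of $Q$ are good}\bigm|X^0,X^1\bigr)\le\prod_{u\in Q}\theta_u^{-1}.
\end{equation}

Fix $v$, and write $t=t(v)$, $m=m(v)$ and $b=|P(v)|$. Let $E_v$ be the event that $v$ is bad while all its parents are good. By \eqref{eq:hubs}, on this event the triple $(S_v,f(P(v)),T_v)$ equals some triple $(S,R,T)$ with
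\[
S\in V(G)^t,\qquad R\in V(G)^b,\qquad |N(S,R)|<\theta_v,\qquad T\in N(S,R)^m.
\]
There are at most $n^{t+b}\theta_v^m$ such triples. Using the assumption on the biclique, then \eqref{eq:spread} with $Q=P(v)$, and then \eqref{eq:cost}, we get
\begin{align*}
\PP(E_v)
&\le n^{t+b}\theta_v^m\cdot Cn^{-t-m}p^{-\beta(v)}\cdot\prod_{u\in P(v)}\theta_u^{-1}\\
&=\frac{C\eps_v^m}{\prod_{u\in P(v)}\eps_u}\;p^{\,mc(v)-\beta(v)-\sum_{u\in P(v)}c(u)}
=\frac{C\eps_v^m}{\prod_{u\in P(v)}\eps_u}\le\frac1{4h}.
\end{align*}
If there is a bad vertex, then $E_v$ holds for the first bad vertex $v$. So all vertices are good with probability at least $3/4$.

For each $v$, the probability that $v$ is good and $f(v)$ repeats an earlier image is at most $h/\theta_v\le1/(4h)$. Hence, with probability at least $1/2$, all vertices are good and $f$ is injective. By \eqref{eq:spread} with $Q=V(H)$, any single map contributes at most $\prod_v\theta_v^{-1}$ to this probability. There are therefore at least $\frac12\prod_v\theta_v$ injective homomorphisms from $H$ to $G$. The lemma follows with $c_2=\eps^h/2$.
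\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In each case we give a scheme with all costs at most $L$, together with a random biclique that supports it with a constant independent of $G$. Lemma~\ref{lem:embed} then proves the theorem with $c_1=K^{1/L}$.

For (a) and (c) we use the \emph{uniform scheme} with parameter $t$, in which $t(v)=m(v)=t$ and $\beta(v)=t^2$ for all $v$. Its costs satisfy
\begin{equation}\label{eq:uniform}
c(v)=t+\frac1t\sum_{u\in P(v)}c(u).
\end{equation}
By Lemma~\ref{lem:count}, a uniformly random biclique with both sequences of length $t$ supports this scheme with constant $1$.

\medskip
\noindent\textbf{Proof of (a).}
Order the vertices layer by layer, and use the uniform scheme with $t=2r$. We show by induction that $c(v)\le4r(1-2^{-j})$ for $v\in V_j$. Vertices of $V_1$ have cost $2r$. If $j\ge2$ and $v\in V_j$, then \eqref{eq:uniform} gives
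\[
c(v)\le2r+\frac{r}{2r}\cdot4r\bigl(1-2^{-(j-1)}\bigr)=4r(1-2^{-j}).
\]
So all costs are at most $L$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of (b).}
Since $H$ has an edge, $k\ge2$. Let $\omega=\pi/(k+1)$ and $L_0=4r\cos^2\omega$, so that $L=L_0+6$. For $0\le i\le k-1$, put
\[
u_i=\frac{\sin i\omega}{2\cos\omega\,\sin(i+1)\omega}.
\]
Then $u_0=0$ and $u_{k-1}=1$. The sequence is strictly increasing, because
\[
\sin^2(i+1)\omega-\sin i\omega\,\sin(i+2)\omega=\sin^2\omega>0.
\]
The identity $2\cos\omega\,\sin(i+1)\omega=\sin i\omega+\sin(i+2)\omega$ gives
\[
1-u_i=\frac{\sin(i+2)\omega}{2\cos\omega\,\sin(i+1)\omega},
\qquad\text{and so}\qquad
u_{i+1}(1-u_i)=\frac1{4\cos^2\omega}\quad(0\le i\le k-2).
\]
Let $\tau_j=L_0u_{k-j}$ for $1\le j\le k$. Then $L_0=\tau_1>\dots>\tau_k=0$ and
\begin{equation}\label{eq:tau}
\tau_{j-1}(L_0-\tau_j)=rL_0\qquad(2\le j\le k).
\end{equation}

Let $\lambda=1+3/L_0$, so that $L=\lambda L_0+3$. Put $t_j=\lceil\lambda\tau_j\rceil$ for $1\le j\le k$, and $t_0=t_1$. Then $t_0\ge\dots\ge t_{k-1}\ge1$ and $t_k=0$. For $1\le j\le k$ we have $L-t_j-2\ge\lambda(L_0-\tau_j)\ge0$. Hence, for $2\le j\le k$, equation \eqref{eq:tau} yields
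\begin{equation}\label{eq:tj}
t_{j-1}(L-t_j-2)\ge\lambda^2rL_0=r\lambda(L_0+3)\ge rL.
\end{equation}

Name the parts of $H$ so that $V_j\subseteq H_{j\bmod2}$, and order the vertices layer by layer. For $v\in V_j$, set
\[
t(v)=t_j,\qquad m(v)=t_{j-1},\qquad\beta(v)=t_jt_{j-1}+t_j+t_{j-1}.
\]
This is a scheme, because the sequence $(t_j)$ is non-increasing. By \eqref{eq:cost},
\[
c(v)\le t_j+2+\frac1{t_{j-1}}\sum_{u\in P(v)}c(u).
\]
For $j=1$ the right side equals $t_1+2\le L$. For $j\ge2$, by induction and \eqref{eq:tj}, it is at most $t_j+2+rL/t_{j-1}\le L$.

It remains to construct the biclique. Let $W_k$ be the word consisting of $t_{k-1}$ copies of the letter $k\bmod2$. For $j=k,k-1,\dots,2$, obtain $W_{j-1}$ from $W_j$ by appending $t_{j-2}-t_j$ copies of the letter $(j-1)\bmod2$. Then each $W_j$ is a prefix of $W_1$. Moreover, $W_j$ has exactly $t_{j-1}$ letters equal to $j\bmod2$ and exactly $t_j$ letters of the other kind.

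Apply Lemma~\ref{lem:nested} to $W_1$, and let $X^\ell$ list in order the vertices $z_i$ with $\sigma_i=\ell$. For $v\in V_j$, the pair $(S_v,T_v)$ consists precisely of the vertices indexed by the prefix $W_j$. Lemma~\ref{lem:nested} therefore shows that $(X^0,X^1)$ supports the scheme, with a constant depending only on $r$ and $k$. \hfill$\Box$

\medskip
For (c), a degeneracy ordering may be a poor choice. We instead find an ordering in which a vertex with many parents has mostly cheap parents.

\begin{lemma}\label{lem:order}
Let $t$ be a positive integer, and let $H$ be a bipartite graph with $\mad(H)\le(5t+2)/8$. Then $H$ has a vertex ordering in which all the costs given by \eqref{eq:uniform} are at most $2t$.
\end{lemma}

\begin{proof}
We use induction on $|H|$, the empty graph being trivial. If some vertex $v$ has degree at most $t/2$, order $H-v$ by induction and place $v$ last. Its cost is at most $t+\frac1t\cdot\frac t2\cdot2t=2t$. So we may assume that all degrees exceed $t/2$.

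Let $A$ and $B$ be the parts of $H$. For $O\subseteq A$ and $u\in B$, put
\[
\varphi_O(u)=\min\{2t,\;t+2|N_H(u)\cap O|\}.
\]
Start with $O=\emptyset$. As long as some $a\in A\setminus O$ satisfies
\begin{equation}\label{eq:violate}
\sum_{u\in N_H(a)}\varphi_O(u)>t^2,
\end{equation}
add one such vertex to $O$.

Suppose first that this process stops with $O\ne A$. Let $A'=A\setminus O$ and
\[
B'=\{u\in B:2|N_H(u)\cap O|\le t\}.
\]
Order $H-(A'\cup B')$ by induction, then append $B'$, and then append $A'$. The parents of a vertex $u\in B'$ all lie in $O$, so
\[
c(u)\le t+2|N_H(u)\cap O|=\varphi_O(u)\le2t.
\]
For $u\in B\setminus B'$, we have $c(u)\le2t=\varphi_O(u)$ by induction. Since \eqref{eq:violate} fails for every $a\in A'$, each such vertex has cost at most $t+t^2/t=2t$. This ordering is as required.

Suppose instead that the process reaches $O=A$. Sum \eqref{eq:violate} over all $a\in A$, each taken at the moment when $a$ is added. A vertex $u\in B$ contributes $\min\{2t,t+2i\}$ when its $(i+1)$-st neighbor is added. As $d_H(u)>t/2$, its total contribution is
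\[
2t\,d_H(u)-\sum_{0\le i<t/2}(t-2i)\le2t\,d_H(u)-\frac{t(t+2)}4.
\]
Consequently,
\begin{equation}\label{eq:AB}
t^2|A|+\frac{t(t+2)}4|B|<2t\,e(H).
\end{equation}

Now run the same process with the roles of $A$ and $B$ exchanged. Either we find the required ordering, or \eqref{eq:AB} also holds with $A$ and $B$ exchanged. In the latter case, adding the two inequalities and dividing by $t$ gives $\frac{5t+2}4|H|<4e(H)$. Then $H$ has average degree greater than $(5t+2)/8$, a contradiction.
\end{proof}

\noindent\textbf{Proof of (c).}
Let $t=\lceil(8d-2)/5\rceil$. Since $d\ge\mad(H)\ge1$, this is a positive integer, and $\mad(H)\le(5t+2)/8$. With the ordering given by Lemma~\ref{lem:order}, all costs in the uniform scheme are at most $2t=L$. \hfill$\Box$

\medskip
Corollary~\ref{cor:mad} follows, because $2\lceil(8d-2)/5\rceil\le(16d+4)/5$ for every integer $d$.

\section{Concluding remarks}\label{sec:remarks}

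Lemma~\ref{lem:embed} gives a bound tailored to each graph. For any vertex ordering of $H$ and any positive integer $t$, we have $\ex(n,H)=O(n^{2-1/L})$, where $L$ is the largest cost in \eqref{eq:uniform}. Parts (a) and (c) of Theorem~\ref{thm:main} are worst-case estimates of this quantity. We do not expect the constant $16/5$ in (c) to be optimal, since Lemma~\ref{lem:order} only tries a simple family of orderings.

The recursion \eqref{eq:uniform} also shows where the constant $4$ comes from. Suppose that every vertex outside the first layer has $r$ parents, all in the preceding layer. Then the costs are obtained by iterating $c\mapsto t+rc/t$. They are unbounded if $t\le r$, and otherwise they tend to $t^2/(t-r)\ge4r$. The main open problem is whether there is a constant $c<4$ such that every $r$-degenerate bipartite graph satisfies $\ex(n,H)=O(n^{2-1/(cr)})$. In view of the failure of Conjecture~\ref{conj:erdos}, it would be especially interesting to know whether one can take $c=1+o(1)$ as $r\to\infty$.

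\end{document}
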